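\documentclass[11pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\pop}{pop}

\title{Randomized Binary Search and the Value of Dresher's Guessing Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study binary search against an adversary. A \emph{hider} picks a number in $\{1,\ldots,n\}$. A \emph{seeker} guesses until she is right, is told after each wrong guess whether it was high or low, and pays the number of guesses. This game appears in Dresher's 1961 book. Its value $V(n)$ is also the largest possible cost of an optimal binary search tree on $n$ keys. To our knowledge it was known only for small $n$ and asymptotically.

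Our main result is an exact solution for the middle half of each interval between consecutive powers of two. If $k\ge 7$ and $\frac54 2^k\le n\le \frac74 2^k-2k$, then
\[
V(n)=k+1-\min\left\{\frac{2^{k+1}-k}{n+2},\ \frac{2^{k+1}-k+3}{n+4}\right\},
\]
and we give optimal strategies for both players.

We then treat the remaining lengths. Let $\Delta$ be the distance from $n$ to the nearest power of two. For every large $n$, the value exceeds the average cost of balanced binary search by $\Theta(1/(\Delta+\sqrt n))$. Moreover, when $\Delta\ge n^{2/3+\delta}$, a linear program for one end of the line determines the value up to an error $\exp(-n^{\Omega(\delta)})$. This gives $b$ bits of $V(n)$ in time polynomial in $\log n$, $b$ and $n/\Delta$.
\end{abstract}

\section{Introduction}

Binary search finds any of $n$ ordered keys within $\floor{\log_2 n}+1$ guesses, and it saves between roughly one and two guesses on a uniformly random key. An adversary who knows the search tree removes this saving by hiding in a deepest leaf. The seeker can win part of it back by drawing her tree at random. We ask how much she can win back, and how.

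This is a zero-sum game on a line with $n$ nodes. The hider chooses a node. The seeker queries nodes, and each answer says whether the target is at the queried node, to its left, or to its right. The payoff is the number of queries, including the successful one. Dresher~\cite{dresher} used the case $n=3$ as an example, and the general case is known as \emph{Dresher's guessing game}.

The difficulty is that the seeker must treat all keys alike, while a good search tree treats them very differently. Its root saves about $\log_2 n$ guesses, its two children save one guess less, and so on. These savings have to be spread evenly at all scales at once, and near the ends of the line there is little room to do so.

\paragraph*{Related Literature}

The game was studied by Gilbert~\cite{gilbert} and by Johnson~\cite{johnson}, who solved it for $n\le 11$. Fokkink and Stassen~\cite{fs} derived an asymptotic formula for the value and solved the game numerically for $n\le 256$. These are the closest earlier works. We are not aware of an exact solution for any infinite set of lengths. For a given $n$ the game can be solved in time polynomial in $n$, since the seeker's best response is an optimal binary search tree~\cite{knuth}. See also the flow description of random search trees by Immorlica et al.~\cite{duel}.

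More is known when the seeker queries edges, so that a query has only two answers. Gal~\cite{gal} solved that game for every $n$ when the payoff is the number of queries. Caracci, D\"urr and Verschae~\cite{cdv} introduced a budget on the queries and a profit that decreases with their number. They found an exact equilibrium on the line for unit profits, and gave an algorithm for trees whose running time is exponential in the budget. Their paper is our starting point: we look for a comparable description of the equilibrium for node queries. With edge queries every target is a leaf of the search tree, so the uneven savings described above do not arise.

\paragraph*{Our Contribution}

Let $V(n)$ be the value of the game, and let $B(n)$ be the average cost of balanced binary search on a uniformly random key. We prove three results.

\emph{(i)} We solve the game exactly for $\frac54 2^k\le n\le\frac74 2^k-2k$ and $k\ge7$ (Theorem~\ref{thm:exact}). The hider plays proportionally to $(2,1,\ldots,1,2)$ or to $(5,3,2,\ldots,2,3,5)$. Both patterns already occur in Johnson's small cases, and the work lies in matching them for the seeker. Her strategy is explicit and never uses more than $k+1$ guesses. Thus it is also optimal in the worst case.

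\emph{(ii)} For every large $n$ we show that $V(n)-B(n)=\Theta(1/(\Delta+\sqrt n))$, where $\Delta$ is the distance to the nearest power of two (Theorem~\ref{thm:all}). The hider's advantage over uniform play therefore has order $1/n$ for typical $n$, but order $1/\sqrt n$ near powers of two. For example, $V(2^k-1)=k-1+\Theta(2^{-k/2})$. In particular, no finite list of formulas like those in \emph{(i)} covers all $n$.

\emph{(iii)} Away from powers of two we show that the game is decided at the two ends of the line. A linear program on the first $I$ keys, which does not depend on $n$, gives the value with an error that decays exponentially in $I$ (Theorem~\ref{thm:boundary}). As a consequence, $n(V(n)-B(n))$ has a limit described by a single convex function. For almost all $n$, the value can be computed to $b$ bits in time polynomial in $\log n$ and $b$.

We do not obtain a closed formula outside the range of \emph{(i)}. Close to powers of two we determine $V(n)-B(n)$ only up to a constant factor.

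All our strategies for the seeker come from one construction. We encode a search tree by dyadic points, an idea that goes back to Gilbert and Moore~\cite{gm} and Mehlhorn~\cite{mehlhorn}. A random point then moves along the line and collects the savings that it passes. We cut its motion at deterministic times, chosen so that all keys receive the same amount in expectation. The cutting is in the spirit of McNaughton's wrap-around rule~\cite{mcn} and of the greedy packing in~\cite{cdv}. The additional ingredient is that the moving point can become more random as it travels, without wasting any savings.

Section~\ref{sec:def} defines the problem and the encoding. Sections~\ref{sec:exact}, \ref{sec:all} and~\ref{sec:lp} prove \emph{(i)}, \emph{(ii)} and \emph{(iii)}. The appendix contains three deferred proofs.

\section{Problem Definition}\label{sec:def}

A pure strategy of the seeker is a binary search tree $T$ on the keys $1,\ldots,n$. Let $h_T(i)$ be the depth of key $i$, where the root has depth $1$. By the minimax theorem,
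\[
V(n)=\min_x\max_i\sum_T x_T\,h_T(i)=\max_y\min_T\sum_i y_i\,h_T(i),
\]
where $x$ and $y$ range over distributions on trees and on keys. Logarithms are in base $2$, and
\[
k=\floor{\log n},\qquad N=2^k,\qquad \Delta=\min\{n-N,\,2N-n\}.
\]

For a positive dyadic rational $t$, let $\nu(t)\in\Z$ be the exponent of $2$ in $t$. The \emph{gain} of $t$ is $\ph(t)=1+\nu(t)$. On the positive integers the gains are $1,2,1,3,1,2,1,4,\ldots$. The gain is $0$ at odd multiples of $1/2$ and negative at all other non-integers. For $0<t<N$ we have $\ph(N-t)=\ph(t)$.

A \emph{placement} is a sequence $0<t_1<\cdots<t_n<N$ of dyadic rationals. The following proposition is proved in the appendix. It holds for every $k\ge0$ and $N=2^k$, whatever the value of $n$.

\begin{proposition}\label{prop:place}
For every tree $T$ there is a placement with $h_T(i)=k+1-\ph(t_i)$ for all $i$. For every placement there is a tree $T$ with $h_T(i)\le k+1-\ph(t_i)$ for all $i$.
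\end{proposition}

Hence $v(n):=k+1-V(n)$ is the largest value of $\min_i\E\,\ph(t_i)$ over random placements. For real $x\ge0$ put
\begin{equation}\label{eq:A}
A(x)=\sum_{t\in\Z,\ 1\le t\le x}\ph(t)=\sum_{j\ge0}\floor{x/2^j}=2\floor x-\pop(\floor x),
\end{equation}
where $\pop$ counts the ones in the binary expansion. The total gain of the integers in $(0,N)$ is
\[
S=A(N-1)=2N-k-2 .
\]
Every placement satisfies
\begin{equation}\label{eq:loss}
S-\sum_{i=1}^n\ph(t_i)=\sum_{\text{unused integers }t\in(0,N)}\ph(t)+\sum_{i:\,t_i\notin\Z}|\ph(t_i)|\ \ge\ 0 .
\end{equation}
Equality holds for balanced search, which uses all these integers and $n-N+1$ odd multiples of $1/2$. Therefore $B(n)=k+1-S/n$ and $0\le v(n)\le S/n<2$. We write
\[
\Lambda=S-n\,v(n)=n\,(V(n)-B(n)).
\]
For $1\le I\le n/2$, counting the integers strictly between $t_I$ and $t_{n+1-I}$ gives
\begin{equation}\label{eq:middle}
\sum_{I<i\le n-I}\ph(t_i)\le S-A(t_I)-A(N-t_{n+1-I}).
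\end{equation}

Finally, an \emph{opening} of length $I\ge0$ is a random sequence $0=t_0<t_1<\cdots<t_I$ of dyadic rationals with finitely many outcomes. It describes how the seeker treats the first $I$ keys.

\section{An Exact Solution}\label{sec:exact}

\begin{theorem}\label{thm:exact}
Let $k\ge7$ and $\frac54N\le n\le\frac74N-2k$. Then
\[
V(n)=k+1-\min\left\{\frac{2N-k}{n+2},\ \frac{2N-k+3}{n+4}\right\}.
\]
An optimal strategy of the hider is proportional to $(2,1,\ldots,1,2)$ if the first fraction attains the minimum, and to $(5,3,2,\ldots,2,3,5)$ otherwise. The seeker has an optimal strategy that never makes more than $k+1$ guesses.
\end{theorem}

We first analyze the hider. We then develop the general construction for the seeker and apply it.

\paragraph*{The Hider's Strategy.}

\begin{lemma}\label{lm:hider}
Let $n\ge4$. Against the two strategies of Theorem~\ref{thm:exact}, the expected gain of any placement is at most $\frac{S+2}{n+2}$ and $\frac{S+5}{n+4}$, respectively.
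\end{lemma}
\begin{proof}
We claim that all dyadic $0<t_1<t_2$ satisfy
\[
2\ph(t_1)\le A(t_1)+1\qquad\text{and}\qquad 5\ph(t_1)+3\ph(t_2)\le 2A(t_2)+5 .
\]
If $\ph(t_1)=m\ge1$, then $A(t_1)\ge A(2^{m-1})=2^m-1\ge2m-1$. This gives the first inequality. For the second, if $2^m\le t_2<2^{m+1}$ with $m\ge3$, then the left side is at most $8(m+1)\le2^{m+2}+3\le2A(t_2)+5$. The other cases are as follows.
\[
\begin{array}{l|ccccccc}
t_2\in&(0,2)&\{2\}&(2,3)&[3,4)&\{4\}&(4,6)&[6,8)\\\hline
\text{left side at most}&5&11&10&13&19&18&21\\
\text{right side at least}&5&11&11&13&19&19&25
\end{array}
\]
The same inequalities hold for $N-t_n<N-t_{n-1}$. By \eqref{eq:middle} with $I=1$, the gains weighted by $(2,1,\ldots,1,2)$ sum to at most $S+2$. By \eqref{eq:middle} with $I=2$, the gains weighted by $(5,3,2,\ldots,2,3,5)$ sum to at most $2S+10$. The total weights are $n+2$ and $2n+8$.
\end{proof}

\paragraph*{Sweeps.}

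\begin{definition}
Let $0<\alpha\le\beta$. An \emph{$[\alpha,\beta]$-sweep} is a random continuous increasing function $P:[0,\tau^*]\to[0,N]$ such that each $P(\tau)$ has a density, and $M(\tau):=\E\,A(P(\tau))$ satisfies
\begin{equation}\label{eq:sweep}
\beta\,\bigl(P(\tau')-P(\tau)\bigr)\le M(\tau')-M(\tau)\le2\alpha\,\bigl(P(\tau')-P(\tau)\bigr)
\end{equation}
for every outcome and all $\tau<\tau'$. The sweep is \emph{centered} if $P(\tau^*)$ and $N-P(\tau^*)$ have the same distribution.
\end{definition}

A sweep lets the seeker prescribe the expected gain of each key freely in $[\alpha,\beta]$.

\begin{lemma}\label{lm:cut}
Consider an opening of length $I$ and an $[\alpha,\beta]$-sweep, defined jointly so that $t_I\le P(0)$.
\begin{enumerate}[a)]
\item Let $f_{I+1},\ldots,f_J\in[\alpha,\beta]$ have sum $M(\tau_J)-M(0)$ for some time $\tau_J$. Then the opening extends to length $J$, with $\E\,\ph(t_i)=f_i$ for $I<i\le J$ and $t_J\le P(\tau_J)$.
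\item Let the sweep be centered, and let $f_{I+1},\ldots,f_{n-I}\in[\alpha,\beta]$ have sum $S-2M(0)$. Then there is a random placement in which key $i$ has expected gain $f_i$ for $I<i\le n-I$. For $i\le I$, keys $i$ and $n+1-i$ both have the expected gain that key $i$ has in the opening.
\end{enumerate}
The keys with prescribed gains $f_i$ are placed at multiples of $1/2$.
\end{lemma}
\begin{proof}
For a), note that $M$ is continuous and increasing by \eqref{eq:sweep}. Choose deterministic times $0=\tau_I<\cdots<\tau_J$ with $M(\tau_i)-M(\tau_{i-1})=f_i$. By \eqref{eq:sweep}, the interval $(P(\tau_{i-1}),P(\tau_i)]$ has length between $1/2$ and $1$. So it contains a multiple of $1/2$ and at most one integer. Let $t_i$ be that integer if it exists, and the multiple of $1/2$ otherwise. In both cases $\ph(t_i)=A(P(\tau_i))-A(P(\tau_{i-1}))$, whose expectation is $f_i$.

For b), take a second copy $(t',P')$ of the opening and the sweep, coupled to the first so that $P'(\tau^*)=N-P(\tau^*)$. This is possible because the sweep is centered. Extend $P$ to $[0,2\tau^*]$ by $P(\tau^*+s)=N-P'(\tau^*-s)$. Since $A(x)+A(N-x)=S$ for non-integer $x\in(0,N)$, we have $M(\tau^*+s)=S-M(\tau^*-s)$. Hence the extension is an $[\alpha,\beta]$-sweep along which $M$ increases by $S-2M(0)$. Apply a) with $J=n-I$, and set $t_{n+1-i}=N-t'_i$ for $1\le i\le I$. Almost surely $t_{n-I}\le N-P'(0)<N-t'_I$, so this is a placement.
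\end{proof}

We obtain sweeps by choosing a uniform point in a moving window whose length is a power of two.

\begin{lemma}\label{lm:window}
Let $L=2^j$ and $P(\tau)=Z(\tau)+L\xi$. Here $Z$ is a random continuous piecewise linear function with values in $[0,N-L]$ and bounded positive slopes, and $\xi$ is uniform on $[0,1)$ and independent of $Z$. Then $M$ is absolutely continuous, and almost everywhere
\[
\dot M=\E\bigl[\dot Z\,\rho_L(Z)\bigr],\qquad\text{where}\qquad \rho_L(x):=\frac{A(x+L)-A(x)}L=2+\frac{\nu(h/L)-1}L
\]
and $h$ is the multiple of $L$ in $(x,x+L]$. Suppose that at almost every time all slopes lie in an interval $[\sigma^-,\sigma^+]$, which may depend on the time, with $\beta\sigma^+\le\dot M\le2\alpha\sigma^-$. Then $P$ is an $[\alpha,\beta]$-sweep.
\end{lemma}
\begin{proof}
Differentiate $M=\E\bigl[\frac1L\int_Z^{Z+L}A\bigr]$. The gain of an integer is the number of powers $2^0,2^1,\ldots$ that divide it. The interval $(x,x+L]$ contains $L/2^i$ multiples of $2^i$ for each $0\le i\le j$, and these contribute $2L-1$ in total. Higher powers contribute $\nu(h/L)$. The last statement follows by integration.
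\end{proof}

\paragraph*{The Seeker's Strategy.}

A window of fixed length eventually meets an integer whose gain is too large for \eqref{eq:sweep}. We therefore double the window repeatedly, by letting two copies of it drift apart.

\begin{lemma}\label{lm:double}
Let $k\ge7$, $f\in[\frac98,\frac85]$ and $0\le x_0\le16$. There is a centered $[f,f]$-sweep for which $P(0)$ is uniform on $[x_0,x_0+4)$.
\end{lemma}
\begin{proof}
The sweep has stages $L=4,8,16,\ldots$. At the start of stage $L$, the point $P$ is uniform on a window $[x,x+L)$. We put $x'=x$ and toss a fresh fair coin to decide whether $Z=x$ or $Z=x'$ in this stage. The number $x$ moves at speed $1$ and $x'$ moves at a speed $r\ge1$. The stage ends when $x'=x+L$, and then $P$ is uniform on $[x,x+2L)$. By Lemma~\ref{lm:window} it suffices to ensure that
\begin{equation}\label{eq:rate}
fr\ \le\ \dot M=\tfrac12\bigl(\rho_L(x)+r\rho_L(x')\bigr)\ \le\ 2f .
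\end{equation}

\emph{Stage $L=4$.} Use $r=1$ until $x=16$. Here $\rho_4\in[\frac74,\frac94]$, so \eqref{eq:rate} holds. Then distinguish two cases.

If $f\ge\frac{11}8$, use $r=\frac65$ until $x=36$ and $x'=40$. Here $\rho_4\in[\frac74,\frac52]$, and so
\[
fr\le\tfrac{48}{25}<\tfrac{77}{40}\le\dot M\le\tfrac{11}4\le2f .
\]

If $f<\frac{11}8$, use $r=(\frac92-\rho_4(x))/\rho_4(x')$, so that $\dot M=\frac94\le2f$. On the intervals $[16,20)$, $[20,24)$, $[24,28)$ and $[28,32)$, the function $\rho_4$ equals $\frac74$, $2$, $\frac74$ and $\frac52$. Since
\[
\int_{16}^{28}\rho_4+\int_{16}^{32}\rho_4=22+32=12\cdot\tfrac92,
\]
we reach $x'=32$ exactly when $x=28$. Until then $1\le r\le\frac{11}7$, so $fr\le\frac{121}{56}<\frac94$.

\emph{Stages $L\ge8$.} The stage starts at some $x\le7L$. Use $r=\frac54$ while $x\in[8L,10L]\cup[12L,14L]$, and $r=1$ otherwise. The stage ends at $x=14L=7\cdot2L$ and $x'=15L$. Before that moment both windows have $1\le h/L\le15$. Hence $\rho_L\in[2-\frac1L,2+\frac2L]\subseteq[\frac{15}8,\frac94]$, which gives \eqref{eq:rate} when $r=1$. When $r=\frac54$, both windows have $h/L\in\{9,10,11,13,14,15\}$. Then $\rho_L\in[\frac{15}8,2]$ and
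\[
fr\le2<\tfrac{135}{64}\le\dot M\le\tfrac94\le2f .
\]

The distribution of $P$ is always symmetric about $(x+x'+L)/2$. This number starts below $N/2$ and increases continuously without bound. We stop when it equals $N/2$. By symmetry $P\le N$ at that time, and hence at all earlier times.
\end{proof}

It remains to reach a window of length $4$ while wasting only what Lemma~\ref{lm:hider} forces. Put
\[
\gamma(u)=\max\{u-1,\ 2u-\tfrac52\}.
\]
Three explicit openings suffice. They are listed in the appendix.

\begin{lemma}\label{lm:open}
Let $(u,I)$ be one of $(\frac87,13)$, $(\frac32,13)$, $(\frac32,8)$ and $(\frac85,8)$. There is an opening of length $I$, using only multiples of $1/2$, in which every key has expected gain $u$. It can be coupled with a point $P_0\ge t_I$ that is uniform on some $[x_0,x_0+4)$, with $0\le x_0\le16$ and $\E\,A(P_0)=Iu+\gamma(u)$.
\end{lemma}

\paragraph*{Optimality.}

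\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $v=\min\{\frac{S+2}{n+2},\frac{S+5}{n+4}\}$. By Lemma~\ref{lm:hider}, it suffices to give every key expected gain $v$. The second fraction lies between the first and $\frac32$. So $v$ equals the first fraction if $v\le\frac32$, and the second otherwise. In both cases
\begin{equation}\label{eq:balance}
nv+2\gamma(v)=S .
\end{equation}
The bounds on $n$ imply $\frac87\le v\le\frac85$.

If $v\le\frac32$, take the two openings of Lemma~\ref{lm:open} with $I=13$. Otherwise take the two with $I=8$. For the opening with parameter $u$, let
\[
f_u=\frac{S-2(Iu+\gamma(u))}{n-2I}.
\]
We check that $f_u\in[\frac98,\frac85]$. Note that $n\ge160$.

If $v\le\frac32$, the two values are $\frac{S-30}{n-26}$ and $\frac{S-40}{n-26}$. By \eqref{eq:balance}, $S-30\le\frac32n-29\le\frac85(n-26)$. The upper bound on $n$ gives $8(S-40)-9(n-26)\ge N/4+10k-102\ge0$.

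If $v>\frac32$, the two values are $\frac{S-25}{n-16}$ and $\frac{S-27}{n-16}$. The lower bound on $n$ gives $S-25\le2N-27\le\frac85(n-16)$. By \eqref{eq:balance}, $S-27\ge\frac32n-26\ge\frac98(n-16)$.

Start the sweep of Lemma~\ref{lm:double} at $P_0$ and apply Lemma~\ref{lm:cut}b). Each opening yields a random placement whose $2I$ outer keys have expected gain $u$ and whose other keys have expected gain $f_u$. Mix the two placements so that the mean of $u$ is $v$. The function $\gamma$ is affine between the two values of $u$, so the mean of $f_u$ is $(S-2Iv-2\gamma(v))/(n-2I)$. This equals $v$ by \eqref{eq:balance}.

All positions are multiples of $1/2$. Hence no gain is negative, and no key needs more than $k+1$ guesses.
\end{proof}

\section{The Value for Every Length}\label{sec:all}

Near a power of two, $v(n)$ is close to $1$ or to $2$. Almost all steps of a sweep must then have nearly the same length, and a window can widen only slowly. We show that this has a cost for every strategy, and we determine its order.

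\begin{theorem}\label{thm:all}
There are constants $c,C>0$ such that for all sufficiently large $n$,
\[
\frac c{\Delta+\sqrt n}\ \le\ V(n)-B(n)\ \le\ \frac C{\Delta+\sqrt n}.
\]
\end{theorem}

\paragraph*{The Upper Bound.}

The seeker starts with a wide window and widens it linearly. Near the two ends she ignores part of the largest gains.

\begin{lemma}\label{lm:upper}
If $\Delta\ge20\sqrt n$, then $V(n)-B(n)\le96/\Delta$.
\end{lemma}
\begin{proof}
Let $L=2^j$ satisfy $8n/\Delta\le L<16n/\Delta$. Then $L<N$. For an integer $0<t<N$, let $\tilde\ph(t)$ be the number of $i\ge0$ such that $2^i$ divides $t$ and $(i-j)L^2\le\min\{t,N-t\}$. We have $\tilde\ph(t)=\tilde\ph(N-t)\le\ph(t)$. For $r\ge1$, the divisor $2^rL$ is ignored for at most $2\cdot rL^2/(2^rL)$ integers. Since $\sum_r r/2^r=2$, the sum $\tilde S$ of all $\tilde\ph(t)$ lies in $[S-4L,S]$.

In this proof we define $A$, $M$ and $\rho_L$ with $\tilde\ph$ in place of $\ph$. The proof of Lemma~\ref{lm:cut} then applies with $\tilde S$ in place of $S$, and gives expected gains of at least $f_i$. In Lemma~\ref{lm:window} only the closed formula for $\rho_L$ changes.

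Let $\xi$ and $\xi'$ be independent and uniform on $[0,1)$. Put $Z(\tau)=\tau(1+\xi'/L)$ and $P=Z+L\xi$. The distribution of $P$ is symmetric, and we stop when its center is $N/2$. All slopes lie in $[1,1+1/L]$.

The divisors $1,2,\ldots,L$ contribute exactly $2-1/L$ to $\rho_L(Z)$. A divisor $2^rL$ with $r\ge1$ contributes $0$ or $1/L$. It contributes only if $r\le(2\tau+L)/L^2$ and $(Z,Z+L]$ contains a multiple of $2^rL$. As $Z$ is uniform on an interval of length $\tau/L$, the latter event has probability at most $2^{-r}+\min\{1,L^2/\tau\}$. Summed over the admissible $r$, these probabilities are at most $1+2+1/L\le4$. Hence
\[
2-\tfrac1L\le\dot M\le\bigl(1+\tfrac1L\bigr)\bigl(2+\tfrac3L\bigr)\le2+\tfrac8L ,
\]
and $P$ is a centered $[1+\frac4L,2-\frac3L]$-sweep.

Since $A(x)\le2x$, we have $M(0)\le L$. So $f=(\tilde S-2M(0))/n$ satisfies $S-6L\le nf\le S$. Therefore $f\le2N/n\le2-2\Delta/n\le2-\frac3L$. Also $6L\le\Delta/4$ and $k+2\le\Delta/4$, so $f\ge1+\Delta/(2n)\ge1+\frac4L$. Lemma~\ref{lm:cut}b) with $I=0$ gives $v(n)\ge f$. Thus $\Lambda\le6L\le96n/\Delta$.
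\end{proof}

\paragraph*{The Lower Bound.}

Consider a sequence that nearly follows $1,2,3,\ldots$. Around the multiples of a large power of two it collects more than the average gain of $2$ per key. The next lemma says that many irregular steps are needed to hide this surplus.

For dyadic $0<s_1<\cdots<s_I$, call a positive integer \emph{skipped} if it is less than $s_I$ and does not occur in the sequence. Put
\[
a=\sum_{i:\,s_i\notin\Z}(1-\ph(s_i)),\qquad b=\sum_{s\text{ skipped}}\ph(s).
\]
Let $a_0\le a$ and $b_0\le b$ be the numbers of terms in these two sums. Then $\floor{s_I}=I-a_0+b_0$, and \eqref{eq:A} gives
\begin{equation}\label{eq:prefix}
\sum_{i\le I}\ph(s_i)=2I-a-a_0+2b_0-b-\pop(\floor{s_I}).
\end{equation}

\begin{lemma}\label{lm:tent}
Let $\ell=2^j$, $I=4\ell^2+\ell$, $\psi(x)=\max\{0,1-|x|/\ell\}$ and $Q=\{4\ell,8\ell,\ldots,4\ell^2\}$. Then
\[
\sum_{q\in Q}\sum_{i\le I}\psi(i-q)\,\ph(s_i)\ \ge\ 2\ell^2+\ell-7(a+b).
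\]
\end{lemma}
\begin{proof}
Let $\ph_0$ be the $\ell$-periodic function on $\Z$ that equals $\min\{\ph,j+1\}$ on the positive integers. Its sum over a period is $2\ell-1$. Also $\sum_{m\in\Z}\psi(x+m\ell)=1$ for all $x$. So for every real $y$,
\[
\sum_{s\in\Z}\psi(s-y)\,\ph_0(s)=2\ell-1\qquad\text{and}\qquad\sum_{s\in\Z:\,|s-y|<\ell}\ph_0(s)\le4\ell .
\]

Fix $q\in Q$ and let $y=s_q$. Let $a_q$ be the part of $a$ due to the keys $q-\ell,\ldots,q+\ell$. Let $b_q$ be the part of $b$ due to integers in $W=(s_{q-\ell},s_{q+\ell})$. Then $\sum_qa_q\le a$ and $\sum_qb_q\le b$.

Consider an integer $s$ with $|s-y|<\ell$. The closed interval between $s$ and $y$ contains at most $|s-y|+1+a_q$ of the points $s_{q-\ell},\ldots,s_{q+\ell}$. There are three cases.
\begin{itemize}
\item If $s=s_i\in W$, then $|i-q|\le|s-y|+a_q$, so $\psi(s-y)-a_q/\ell\le\psi(i-q)$.
\item If $s\notin W$, then $\ell\le|s-y|+a_q$, so $\psi(s-y)-a_q/\ell\le0$.
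\item If $s\in W$ is skipped, then $\psi(s-y)\ph_0(s)\le\ph(s)$, and $\ph(s)$ is a term of $b_q$.
\end{itemize}
Summing $\ph_0(s)(\psi(s-y)-a_q/\ell)$ over these $s$ gives
\[
\sum_{i:\,s_i\in\Z}\psi(i-q)\,\ph_0(s_i)\ge2\ell-1-4a_q-b_q .
\]
The keys at non-integers contribute at least $-a_q$. Over all $q$, the terms considered so far add up to at least $2\ell^2-\ell-5a-b$.

It remains to count the nonnegative terms $\psi(i-q)(\ph-\ph_0)(s_i)$ with $s_i\in\Z$. We claim that their sum is at least $2\ell-2(a+b)-b$. This is trivial if $a+b\ge\ell$. Otherwise $s_I>4\ell^2$, so each $q\in Q$ is skipped or equals some $s_i$. If $q=s_i$, then $|i-q|\le a+b$. Since $4\ell$ divides $q$, the corresponding term is at least $2(1-(a+b)/\ell)$. If $q$ is skipped, it adds at least $2$ to $b$. The claim follows, and with it the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Lemma~\ref{lm:upper} gives the upper bound if $\Delta\ge20\sqrt n$. Otherwise, for large $n$, that lemma applies to $n'=n+\ceil{50\sqrt n}$. Deleting keys from a placement shows that $V(n)\le V(n')$. Moreover, $B(m+1)-B(m)\le3/(m+1)$ for all $m$, because the added key has depth at most $B(m)+3$. Hence $V(n)\le B(n)+O(1/\sqrt n)$.

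For the lower bound let $\eps=(\Delta+\sqrt n)/n$. We must show that $\Lambda=\Omega(1/\eps)$, so we may assume $\Lambda\le1/\eps\le\sqrt n$. Then $v=v(n)$ satisfies $|v-2N/n|\le2/\sqrt n$ for large $n$. Let $\eps_0>0$ be a small constant. If $\eps\ge\eps_0$, then Lemma~\ref{lm:hider} gives
\[
\Lambda\ge2(v-1)\ge2\eps-6/\sqrt n\ge\eps_0\ge\eps_0^2/\eps .
\]

Now let $\eps<\eps_0$. Let $\ell$ be the power of two in $(\frac1{600\eps},\frac1{300\eps}]$, and put $I=4\ell^2+\ell\le5\ell^2\le n$. Take an optimal random placement, and let $e=\sum_{i\le I}(\E\,\ph(t_i)-v)$. Every term of this sum is nonnegative. If $\Delta=n-N$, put $s_i=t_i$ and $v'=v$. Otherwise put $s_i=2t_i$ and $v'=v+1$. In both cases $|v'-2|\le2\eps$, and the expectation of \eqref{eq:prefix} is $v'I+e$.

In the first case, \eqref{eq:loss} gives $e+\E\,b\le\Lambda$. Since $2b_0-b\le b$, Equation~\eqref{eq:prefix} gives $\E\,a\le2\eps I+\Lambda$.

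In the second case, \eqref{eq:loss} gives $e+\E[a+b-b_0]\le\Lambda$. Since $2b_0-b=b-2(b-b_0)$, Equation~\eqref{eq:prefix} gives
\[
\E\,b\le2\eps I+2\Lambda+\E\pop(\floor{s_I}).
\]
Here $\pop(\floor{s_I})\le\log(I+b+1)\le\log(I+1)+b/2$.

Thus in both cases $e\le\Lambda$ and
\[
\E[a+b]\le5\Lambda+4\eps I+2\log(I+1).
\]
The coefficients $\sum_q\psi(i-q)$ lie in $[0,1]$ and sum to $\ell^2$. So the left side of Lemma~\ref{lm:tent} has expectation at most $\ell^2v'+e\le\ell^2(2+2\eps)+\Lambda$. It follows that
\[
\ell\le142\,\eps\ell^2+36\Lambda+14\log(5\ell^2+1).
\]
The first term is at most $\ell/2$. The last is at most $\ell/4$ if $\eps_0$ is small enough. Hence $\Lambda\ge\ell/144=\Omega(1/\eps)$.
\end{proof}

\section{A Linear Program for the Ends of the Line}\label{sec:lp}

Equation~\eqref{eq:balance} says that the keys share the total gain $S$ equally, after an amount $\gamma(v)$ has been lost at each end. We now extend this description to almost all $n$. For $u\in[0,2]$ and $I\ge1$, let
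\[
g_I(u)=\inf\bigl\{\E\,A(t_I)-uI\ :\ t\text{ is an opening of length $I$ with }\E\,\ph(t_i)\ge u\text{ for }1\le i\le I\bigr\}.
\]
This function does not depend on $n$. We always have $A(t_i)-A(t_{i-1})\ge\ph(t_i)$. So for a feasible opening,
\begin{equation}\label{eq:mono}
\E\,A(t_i)-ui\quad\text{is nondecreasing in }i .
\end{equation}
Hence $0\le g_1\le g_2\le\cdots$. The opening $t_i=4i$ shows that $g_I\le8I$. The next lemma is proved in the appendix.

\begin{lemma}\label{lm:finite}
The infimum is attained by an opening that uses only multiples of $2^{-I}$ below $R=\ceil{64I\log(8I)}$. The function $g_I$ is continuous, convex and piecewise linear on $[0,2]$. For rational $u$, it can be evaluated in time polynomial in $I$ and the encoding length of $u$.
\end{lemma}

\begin{theorem}\label{thm:boundary}
There is a constant $c>0$ with the following property. Let $n\ge2$, $\eps=\Delta/n>0$ and $k/\eps\le I\le c\,\eps n/k$. Then the equation
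\[
nu+2g_I(u)=S
\]
has a unique solution $u=v_I$ in $[0,2]$, and
\[
0\ \le\ V(n)-(k+1-v_I)\ \le\ \exp\bigl(-c\,\eps^2I/k^2\bigr).
\]
\end{theorem}

For the largest admissible $I$ the error is $\exp(-\Omega(\Delta^3/(n^2k^3)))$. This is $\exp(-n^{\Omega(\delta)})$ when $\Delta\ge n^{2/3+\delta}$.

An optimal opening need not end in a uniform window. We can create such a window without waste, but this disturbs the gains of a few keys. A sweep that is already running can cancel the disturbance. We therefore start one wasteful sweep with a tiny probability, and let the probability of being in a sweep grow geometrically.

\begin{proof}
All constants hidden in $O(\cdot)$ are absolute, and $c$ is chosen small enough. In particular $k\ge2$ and $I\le n/4$.

The function $g_I(u)+uI$ is nondecreasing, so $nu+2g_I(u)$ is continuous and strictly increasing. From $0\le g_I\le8I$ we get a unique solution, and
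\[
1+\tfrac34\eps\le\frac{S-16I}n\le v_I\le\frac Sn\le2-2\eps .
\]
In an optimal random placement, the first $I$ keys form a feasible opening for $u=v(n)$. So do the last $I$ keys after reflection. Taking expectations in \eqref{eq:middle} gives
\begin{equation}\label{eq:gLower}
n\,v(n)+2g_I(v(n))\le S ,
\end{equation}
which holds whenever $I\le n/2$. Hence $v(n)\le v_I$. For the other inequality write $v=v_I$, and fix an optimal opening $H=(t_i)$ for $g_I(v)$ as in Lemma~\ref{lm:finite}.

\emph{The components.} Let $L$ be the power of two in $[16k/\eps,32k/\eps)$, so that $L=O(I)$. Put $m=\floor{I/(2L)}$ and $I_r=2Lr$. We define components $r=0,\ldots,m$, each with an opening of length $I_r$.

Component $0$ has the empty opening and starts its sweep at $P(0)=L\xi$. Component $r\ge1$ follows $H$ on the first $I_{r-1}$ keys. Let $z=\floor{t_{I_{r-1}}}$, and draw $J$ uniformly from $\{0,\ldots,L-1\}$. The next $2L$ keys occupy the integers $z+1,\ldots,z+2L-J$ and the $J$ points $z+\frac32,\ldots,z+J+\frac12$. They skip no integer, and their gains lie in $[0,k]$. Let $P(0)$ be $z+2L-J$ plus an independent uniform number in $[0,1)$. Then $P(0)=Z(0)+L\xi$, where $Z(0)=z+L+1$ is independent of $\xi$.

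In every component let $Z(\tau)=(1-\tau)Z(0)+\tau(N-L)/2$ for $\tau\in[0,1]$. As $Z(0)\le R+L+1=O(Ik)$, any two slopes differ by a factor of at most $1+\eps/16$. Also $\rho_L\in[2-\frac1L,2+\frac kL]$. By Lemma~\ref{lm:window}, we obtain a centered $[1+\frac\eps4,2-\frac\eps4]$-sweep. So in Lemma~\ref{lm:cut}b) we may prescribe any gains within $\eps/2$ of $v$ that have the required sum. Let $M_r$ be the value of $M(0)$ in component $r$. Note that $M_0\le L$.

\emph{The mixture.} Let $\eta=\eps/(2k)$. Choose component $r$ with probability $\lambda_r$, where
\[
\lambda_0=(1+\eta)^{-m},\qquad\lambda_r=\eta\,(\lambda_0+\cdots+\lambda_{r-1}).
\]
Consider a key $i$ with $I_{r-1}<i\le I_r$, and let $d_i\in[0,k]$ be its expected gain in component $r$. In the components $0,\ldots,r-1$ we prescribe for keys $i$ and $n+1-i$ the gain $v+\eta(v-d_i)$, which is within $\eps/2$ of $v$. Conditioned on choosing one of the components $0,\ldots,r$, these keys then have expected gain exactly $v$. In the later components they follow $H$. So the $2I_m$ outer keys have expected gain at least $v$.

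Let $\mu_r$ be $M_r$ plus the gains prescribed in component $r$ for the keys $I_r+1,\ldots,I_m$. For the $n-2I_m$ inner keys of this component we prescribe the gain
\[
f_r=\frac{S-2\mu_r}{n-2I_m},
\]
which makes the sum correct. Since $S=nv+2g_I(v)$ and $\mu_r=O(Ik)$, we have $|f_r-v|=O(Ik/n)\le\eps/2$.

\emph{The inner keys.} For $r\ge1$, the number $\mu_r$ is $\E\,A(t_{I_{r-1}})$ plus the expected gains of the keys $I_{r-1}+1,\ldots,I_m$ in component $r$. For each key, the deviations of these gains from $v$ cancel in the mixture, component $0$ included. With \eqref{eq:mono} we get
\[
\sum_{r=0}^m\lambda_r(\mu_r-vI_m)=\lambda_0M_0+\sum_{r=1}^m\lambda_r\bigl(\E\,A(t_{I_{r-1}})-vI_{r-1}\bigr)\le\lambda_0L+g_I(v).
\]
Therefore each inner key has expected gain
\[
\sum_r\lambda_rf_r\ge v-\frac{2L\lambda_0}{n-2I_m}\ge v-\frac{\lambda_0}2 .
\]
Finally, $\lambda_0\le e^{-\eta m/2}\le2e^{-\eta I/(4L)}\le2\exp(-\eps^2I/(256k^2))$.
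\end{proof}

\begin{corollary}
If $\Delta>0$, then $V(n)$ can be computed with error at most $2^{-b}$ in time polynomial in $\log n$, $b$ and $n/\Delta$.
\end{corollary}
\begin{proof}
Let $I=\ceil{(b+1)k^2/(c\eps^2)}$. If $I\le c\eps n/k$, find $v_I$ to $b+1$ bits by bisection, using Lemma~\ref{lm:finite}. Otherwise $n$ is polynomial in $k$, $b$ and $1/\eps$. In that case solve the whole game by the ellipsoid method~\cite{gls}, with Knuth's algorithm~\cite{knuth} as the separation oracle.
\end{proof}

\begin{corollary}
The limit $g=\lim_{I\to\infty}g_I$ is finite and convex on $(1,2)$. If $n\to\infty$ and $2N/n\to u\in(1,2)$, then
\[
n\,(V(n)-B(n))\to2g(u).
\]
Moreover, $g(u)=\max\{u-1,2u-\frac52\}$ on $[\frac87,\frac85]$, and $g(u)=\Theta\bigl(\frac1{(u-1)(2-u)}\bigr)$ on $(1,2)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:all}, $\Lambda$ stays bounded along such a sequence, so $v(n)\to u$. Applying \eqref{eq:gLower} for each fixed $I$ gives $\liminf\Lambda\ge2g(u)$. Thus $g$ is finite on $(1,2)$. As a limit of convex functions it is convex, and hence continuous there. For $I=\floor{\sqrt n}$, Theorem~\ref{thm:boundary} gives
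\[
\Lambda=2g_I(v_I)+n(v_I-v(n))\le2g(v_I)+o(1),
\]
and $v_I\to u$. So $\limsup\Lambda\le2g(u)$. The last two statements follow from Theorems~\ref{thm:exact} and~\ref{thm:all}.
\end{proof}

\appendix

\section{Missing Proofs of Sections~\ref{sec:def} and~\ref{sec:exact}}

\subsection{Proof of Proposition~\ref{prop:place}}

Given a tree, place its root at the midpoint of $(0,N)$, and place its two subtrees recursively in the two halves. A key of depth $d$ lands on an odd multiple of $N/2^d$, whose gain is $k+1-d$.

Conversely, given a placement, the seeker maintains an open dyadic interval, initially $(0,N)$, that contains the positions of all keys that are still possible. In each round she guesses the largest possible key whose position is at most the midpoint. If there is no such key, she passes to the right half without guessing. After a wrong guess, the possible keys lie in one open half of the interval, and she passes to that half. If the target $i$ has not been found earlier, then $t_i$ is the midpoint in round $k+1-\ph(t_i)$, and $i$ is guessed in that round.\qed

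\subsection{Proof of Lemma~\ref{lm:open}}

Table~\ref{tab:open} gives three families of distributions. The entry in row $i$ and column $d$, divided by the stated total, is the probability that $t_i=(i+d)/2$. The gain of this position is $\nu(i+d)$.

\begin{table}[htb]
\centering\small
\setlength{\arraycolsep}{4pt}
$\begin{array}[t]{r|rrrrrrrr}
\multicolumn{9}{c}{u=8/7,\ \text{total }28}\\[2pt]
i\backslash d&1&2&3&4&5&6&7&8\\\hline
1&24&0&4&&&&&\\
2&8&16&4&&&&&\\
3&8&4&16&&&&&\\
4&4&8&8&8&&&&\\
5&4&8&8&4&4&&&\\
6&4&8&4&8&4&&&\\
7&4&8&4&4&8&&&\\
8&4&8&0&8&0&8&&\\
9&4&4&4&4&4&4&4&\\
10&4&4&3&5&4&4&1&3\\
11&4&3&4&5&4&1&4&3\\
12&4&3&4&5&2&3&4&3\\
13&4&3&4&3&4&3&4&3
\end{array}$
\qquad
$\begin{array}[t]{r|rrrrrrrrrrrr}
\multicolumn{13}{c}{u=3/2,\ \text{total }24}\\[2pt]
i\backslash d&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
1&12&0&12&&&&&&&&&\\
2&0&12&0&12&&&&&&&&\\
3&0&3&9&3&9&&&&&&&\\
4&0&3&4&8&0&9&&&&&&\\
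5&0&3&4&2&6&0&9&&&&&\\
6&0&3&0&6&0&6&0&9&&&&\\
7&0&0&3&3&3&3&3&3&6&&&\\
\multicolumn{13}{c}{}\\
\multicolumn{13}{c}{u=8/5,\ \text{total }80}\\[2pt]
i\backslash d&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
1&32&0&48&&&&&&&&&\\
2&0&32&0&40&0&8&&&&&&\\
3&0&8&24&8&32&0&8&&&&&\\
4&0&8&8&24&0&32&0&8&&&&\\
5&0&0&16&0&24&8&24&0&8&&&\\
6&0&0&8&8&0&32&0&24&0&8&&\\
7&0&0&8&0&8&16&16&4&20&0&8&\\
8&0&0&0&8&7&17&3&17&3&17&3&5
\end{array}$
\caption{The three openings. Blank entries are zero.}
\label{tab:open}
\end{table}

Three facts can be read from the table.
\begin{enumerate}[i)]
\item In every row, the entries weighted by $\nu(i+d)$ sum to $32$, $36$ and $128$, respectively. So every key has expected gain $u$.
\item The partial sums of each row are at most those of the row above it. Draw all rows as quantiles of one uniform number. Then $2t_i-i$ is nondecreasing, so the $t_i$ are strictly increasing.
\item In the last row, $\floor{t_i}$ has the distribution of $\floor{P_0}$, where $P_0$ is uniform on $[7,11)$, $[5,9)$ and $[\frac{25}4,\frac{41}4)$, respectively. For each integer $z$, the probability of $t_i=z+\frac12$ is at most that of $P_0\in[z+\frac12,z+1)$. So the quantile coupling gives $t_i\le P_0$.
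\end{enumerate}
We have $A(5),\ldots,A(10)=8,10,11,15,16,18$. Hence $\E\,A(P_0)$ equals $15$, $11$ and $\frac{27}2$, respectively. These are the values $Iu+\gamma(u)$ for $(u,I)=(\frac87,13)$, $(\frac32,7)$ and $(\frac85,8)$.

It remains to lengthen the opening for $u=\frac32$. Move the window $[x,x+4)$ at unit speed from $x=5$ to $x=12$. Here $\rho_4\in[\frac74,\frac94]$, so this is a $[\frac32,\frac32]$-sweep, and $M$ grows from $11$ to $24$. Lemma~\ref{lm:cut}a) extends the opening to length $8$ or $13$, where $M=\frac{25}2$ or $M=20$, as required.\qed

\section{Proof of Lemma~\ref{lm:finite}}

Take a feasible opening. Let $F$ be the event $t_I\ge R$, and put $q=\E[(1+\log t_I)\mathbf 1_F]\ge\Pr(F)$. Delete the outcomes in $F$, add mass $q$ on the sequence $(4,8,\ldots,4I)$, and divide by the new total mass, which is at least $1$.

The deleted outcomes contributed at most $q$ to $\E[\ph(t_i)-u]$, and the added sequence contributes at least $q(3-u)\ge q$. So the new opening is feasible. For $x\ge R$ we have $8I(1+\log x)\le x/2\le A(x)$. Since $A(4I)\le8I$, the value $\E\,A(t_I)$ does not increase.

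Next consider, in one outcome, the keys that lie strictly between two consecutive integers. Apply both parts of Proposition~\ref{prop:place} to them with $N=1$. A tree on at most $I$ keys has depth at most $I$. So they can be moved within the same unit interval to multiples of $2^{-I}$ without decreasing any gain.

Thus $g_I(u)+uI$ is the value of a finite linear program with right-hand side $u$, which is feasible for all $u\in[0,2]$. This gives attainment, continuity, convexity and piecewise linearity.

The dual has $I+1$ variables. To separate over it, we are given $w\ge0$ and must maximize $\sum_iw_i\ph(t_i)-A(t_I)$ over sequences with $t_I<R$. For a prescribed set of consecutive keys strictly inside a unit interval, the best positions form an optimal binary search tree. This takes polynomial time to find~\cite{knuth}. A dynamic program over the unit intervals of $(0,R)$ and the number of keys placed so far then solves the separation problem in polynomial time. The ellipsoid method~\cite{gls} evaluates $g_I(u)$.\qed

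\end{document}
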